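\documentclass[aps,prl,reprint]{revtex4-2}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\e}{{\rm e}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\lpsi}{\widetilde{\psi}}
\newcommand{\lPsi}{\widetilde{\Psi}}
\newcommand{\lPhi}{\widetilde{\Phi}}
\newcommand{\lv}{\widetilde{v}}
\newcommand{\lk}{\widetilde{k}}
\newcommand{\lb}{\widetilde{b}}
\newcommand{\lfp}{\widehat{\widetilde{p}}}

\begin{document}

\title{Closed master equations for continuous-time random walks
with stochastic resetting: existence and minimal order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask which closed equations govern a continuous-time random walk (CTRW)
under complete renewal resetting. The jump law, the waiting-time density
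and the resetting law are arbitrary. We prove three results.
First, resetting can be traded for independent trapping events, with no
change in the propagator, exactly when the resetting rate does not increase
with age. Second, a closed equation of finite order in the jump generator,
with convolution memory kernels, exists if and only if the probability of
no reset is an exponential polynomial (for large times only, if the waiting
times are bounded away from zero). The least order is the degree of that
exponential polynomial. In particular, a moving reset walker has a
Montroll--Weiss propagator only under Poissonian resetting.
For heavy-tailed resetting no equation with finitely many convolution
kernels exists, whatever translation-invariant operators and sources are
used. Third, one explicit two-time kernel gives a closed, source-free and
uniquely solvable equation for every resetting law.
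\end{abstract}

\maketitle

Stochastic resetting interrupts a random motion and starts it again from
its initial state \cite{EM11,EMS20}. When the resets are Poissonian, the
propagator obeys a simple closed equation, both for diffusion \cite{EM11}
and for a subdiffusive continuous-time random walk (CTRW) \cite{MW65,KG19}.
Other resetting laws, notably power laws, are usually handled by renewal
formulas that express the reset propagator through the reset-free one
\cite{PKE16,NG16,BS20,SS22,GL23}.

Less is known about evolution equations for non-Poissonian resetting.
For Markovian motion, Eule and Metzger \cite{EuM16} found a closed equation
whose memory kernel contains the whole semigroup of the free process.
Shkilev \cite{Shk17} derived a governing equation for CTRWs when the
resetting law is a sum of exponentials. Scalar memory kernels are known to
suffice in a different model, in which every jump also restarts the
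resetting clock \cite{LD19,LZL26}. Closest to our work, Colantoni and
Pagnini \cite{CP25} wrote the reset walk as a sum of the original jumps
with a modified counter, which drops to zero at each reset. They obtained
master equations for Mittag-Leffler waiting times and completely monotone
resetting laws, subject to a condition that they named the zero-law.
Their general equation contains the reset-free propagator, so it is not
closed.

Here we settle the closure problem for finite-order equations, with no
assumption on the resetting law or on the waiting-time density.
{\it First}, we determine when the resets can be replaced by independent
trapping events, which yields a walk with a nondecreasing counter.
{\it Next}, we find all resetting laws that admit a closed equation of
finite order with convolution kernels, together with the least order.
This is our main result, and we refer to it as the {\it order law}.
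The proof also shows that no finite set of convolution kernels can close the
equations of Ref.~\cite{CP25} when the mixing measure of the resetting law
has a density. {\it Last}, we give a closed equation for every resetting
law, by using a kernel that depends on two times.

Conventions and the standard facts (F1)--(F7) used in the proofs are
collected in the End Matter.

The free walk is $X_t=\sum_{i=1}^{N_t}\xi_i$. The jumps $\xi_i$ are i.i.d.\
with a law $\lambda$ that is not concentrated at $0$. They are independent
of the waiting times, which are i.i.d.\ with density $\psi$ and survival
probability $\Psi$. We write $t_n$ for the epoch of the $n$th jump,
$P_n(t)=\PP(N_t=n)$, and
\[
\tau_*=\inf\operatorname{supp}\psi
\]
for the shortest possible waiting time. The jump generator $L$ is spatial
convolution with $\lambda$ minus the identity. Its symbol is $z-1$, where
$z=\widehat\lambda(\kappa)$. The propagator satisfies
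$\widehat\rho(\kappa;t)=\sum_n z^nP_n(t)$ with
$\widetilde P_n=\lPsi\lpsi^{\,n}$, so that \cite{MW65}
\be
\widehat{\widetilde\rho}(\kappa;s)=\frac{\lPsi(s)}{1-z\lpsi(s)}
=\frac{1}{s\,[1-(z-1)\lv(s)]}\,.
\label{MW}
\ee
Here $v=\sum_{n\ge1}\psi^{*n}$ is the mean jump rate, and
$\lv=\lpsi/(1-\lpsi)$. In the time domain, \eqref{MW} reads
\be
\rho(x;t)=\delta(x)+\int_0^t v(t-\tau)\,L\rho(x;\tau)\,d\tau\,.
\label{free}
\ee
For Mittag-Leffler waiting times, $\lpsi=1/(1+s^\beta)$ with
$0<\beta\le1$, one has $\tau_*=0$, $\lv=s^{-\beta}$ and
$\cD^\beta\rho=L\rho$ \cite{HA95}. Our results also cover the space-time
fractional diffusion used in Ref.~\cite{CP25}, Brownian motion included.
For it one keeps this $\psi$ and sets $L=\cD_x^\alpha$ and
$z=1-|\kappa|^\alpha$, with $0<\alpha\le2$.

The intervals between resets are i.i.d.\ and independent of the walk.
Their law $\varphi$ on $(0,\infty)$ may have atoms, and
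$\Phi(t)=\varphi((t,\infty))$ is the probability of no reset up to time $t$.
Each reset starts a new copy of $X$ at the origin.
Let $U=\sum_{n\ge0}\varphi^{*n}$, so that $\widetilde U=1/(s\lPhi)$ and
$U*\Phi=1$. The age $A_t$ is the time elapsed since the last reset, or since
$0$ if there has been none. Conditioning on the last reset gives
$\EE f(A_t)=[U*(\Phi f)](t)$. The reset walk has at time $t$ the law of
$X_{A_t}$, so its propagator is \cite{EMS20,GL23,CP25}
\be
p=U*(\Phi\rho)\,,\qquad
\lfp(\kappa;s)=\frac{R(z,s)}{s\lPhi(s)}\,.
\label{renewal}
\ee
Here $R=R[\Phi]$, and for any measurable $f$ bounded by a polynomial we put
\begin{align}
R[f](z,s)&=\sum_{n\ge0}c_n[f](s)\,z^n\,,\nonumber\\
c_n[f](s)&=\int_0^\infty\e^{-st}f(t)P_n(t)\,dt\,.
\label{Rdef}
\end{align}
This series is analytic for $\re s>0$ and $|z|<1/\lpsi(\re s)$.

\smallskip
{\it When resetting is trapping---}By a {\it delay clock} we mean a
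nondecreasing, left-continuous process $(\sigma_a)_{a\ge0}$ with
$\sigma_0=0$ and independent increments. An increment may be infinite,
which describes permanent capture. We take $\sigma$ independent of $X$ and
set $E_t=\sup\{a:\sigma_a\le t\}$. The walk $X_{E_t}$ is never reset.
It makes its $n$th jump at time $\sigma_{t_n}$.

\smallskip
\noindent{\bf Result 1.}
{\it There is a delay clock such that $E_t$ and $A_t$ have the same law for
every $t$ if and only if $\Phi$ is positive and log-convex. In that case
$X_{E_t}$ has propagator $p$, for all $\psi$ and $\lambda$.}
\smallskip

Log-convexity means that the resetting rate $-\Phi'/\Phi$ does not increase.
It holds for all completely monotone laws. Brown \cite{Brown80} proved that
it makes $A_t$ stochastically increasing. Result 1 adds the independence of
the increments and the converse.

For $s>0$ let $H_s(a)=\int_a^\infty\e^{-st}\Phi(t)\,dt$. The formula for
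$\EE f(A_t)$ gives
\[
s\int_0^\infty\e^{-st}\,\PP(A_t\ge a)\,dt=\frac{H_s(a)}{H_s(0)}\,.
\]
We have $\PP(E_t\ge a)=\PP(\sigma_a\le t)$, and both this probability and
$\PP(A_t\ge a)$ are right-continuous in $t$. The required equality in law
is therefore equivalent to
\be
\EE\,\e^{-s\sigma_a}=\frac{H_s(a)}{H_s(0)}\,,\qquad a\ge0\,,\quad s>0\,.
\label{clock}
\ee
Where $\Phi(a)>0$, put $\Phi_a(t)=\Phi(a+t)/\Phi(a)$. The right derivative
of $-\log H_s$ at $a$ is
\be
\chi_a(s)=\frac{\e^{-sa}\Phi(a)}{H_s(a)}=\frac{1}{\lPhi_a(s)}\,.
\label{chi}
\ee

Suppose that $\Phi$ is positive and log-convex. Then so is each $\Phi_a$.
By (F6), the renewal process with survival probability $\Phi_a$ has a
nonincreasing renewal density $u_a$, which we take right-continuous.
Define a measure $\nu_a$ on $(0,\infty]$ by $\nu_a((y,\infty])=u_a(y)$.
Since $1+\widetilde u_a=1/(s\lPhi_a)$,
\[
\chi_a(s)=s+s\widetilde u_a(s)
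=s+\int_{(0,\infty]}(1-\e^{-sy})\,\nu_a(dy)\,.
\]
Take Poisson points $(a_i,y_i)$ with intensity $da\,\nu_a(dy)$ and set
\be
\sigma_a=a+\sum_{a_i<a}y_i\,.
\ee
Thus the walker is trapped for a time $y_i$ when its internal time reaches
$a_i$. By (F7), $\EE\,\e^{-s\sigma_a}=\exp[-\int_0^a\chi_b(s)\,db]$, which
is \eqref{clock}.

Conversely, assume \eqref{clock}, and let $\Phi(a)>0$ and $b>a$.
If $\Delta$ is the increment of the clock between $a$ and $b$, then
\[
1-H_s(b)/H_s(a)=\EE\,(1-\e^{-s\Delta})\,,
\]
which is concave in $s$. Dividing by $b-a$ and letting $b\downarrow a$ shows
that $\chi_a$ is concave. Also $\chi_a(s)\ge s$, because $\Phi_a\le1$.
These two properties force $\chi_a'\ge1$. Put
$I_s(a)=\int_a^\infty H_s(b)\,db$. Differentiating \eqref{chi} in $s$ turns
the last inequality into
\[
\e^{-sa}\Phi(a)\,I_s(a)\ge H_s(a)^2\,.
\]
On the interval $\{\Phi>0\}$ the function $(\log I_s)'=-H_s/I_s$ is locally
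Lipschitz, and this inequality says that its derivative is nonnegative
almost everywhere. So $\log I_s$ is convex there. If the interval were
bounded, $\log I_s$ would tend to $-\infty$ at a finite endpoint, which
convexity forbids. Hence $\Phi>0$ everywhere. Finally, as $s\to\infty$,
\[
s^2\e^{sa}I_s(a)=\int_0^\infty y\,\e^{-y}\,\Phi(a+y/s)\,dy\to\Phi(a)\,.
\]
The left-hand side is log-convex in $a$, and therefore so is $\Phi$.
This proves Result 1. The equivalence concerns one-time distributions.
It says nothing about path observables such as first-passage times.

\smallskip
{\it Order law of stochastic resetting---}We call
\be
\sum_{j=0}^m k_j*O_j\,p=\sum_{i=0}^{m'}b_i(t)\,g_i(x)
\label{conv}
\ee
a {\it convolution equation} for $p$. The $O_j$ are arbitrary
translation-invariant spatial operators with symbols $o_j$, and the $g_i$
are arbitrary source profiles. The precise meaning of \eqref{conv} is
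\be
\Big[\sum_{j=0}^m\lk_j(s)\,o_j(\kappa)\Big]\,\lfp(\kappa;s)
=\sum_{i=0}^{m'}\lb_i(s)\,\widehat g_i(\kappa)
\label{convFL}
\ee
for $\re s>s_0$. We require only that $\lk_j$ and $\lb_i$ be analytic in
this half-plane. Ordinary, fractional, tempered and distributed-order time
derivatives are thus allowed, and initial data are absorbed in the sources.
To exclude the identity $0=0$, we ask that the bracket not vanish
identically in $s$ for a set of wave numbers on which $z$ ranges over a
bounded infinite set $Z$. By (F1) we may enlarge $s_0$ so that $s_0\ge1$ and
$\sup_{z\in Z}|z|<1/\lpsi(s_0)$.

An {\it equation of order $m$} is the special case
\be
\sum_{j=0}^m k_j*L^jp=\sum_{i=0}^{m'}b_i(t)\,L^i\delta(x)\,,
\qquad\lk_m\not\equiv0\,.
\label{poly}
\ee
The set $Z$ then exists automatically: $z$ takes infinitely many values on
$|\kappa|\le1$, and at most $m$ of them annihilate the bracket.
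The usual generalized Fokker--Planck equation, with memory in its transport,
loss and source terms, has $m=1$ and $m'=0$.

An {\it exponential polynomial of degree $d$} is a finite sum
\be
\Phi_0(t)=\sum_j\pi_j(t)\,\e^{-r_jt}\,,\qquad d=\sum_jd_j\,,
\label{exppoly}
\ee
with distinct complex $r_j$ and polynomials $\pi_j$ of degree $d_j-1$.
Thus $d$ counts the poles of $\lPhi_0$ with multiplicity, and the zero
function has degree $0$.

\smallskip
\noindent{\bf Result 2.}
{\it (a) If $p$ satisfies a convolution equation, then $\lPhi$ extends to a
meromorphic function on all of $\CC$.

(b) (Order law.) If $\tau_*=0$, then $p$ satisfies an equation of finite
order if and only if $\Phi$ is an exponential polynomial. If $\tau_*>0$, it
does so if and only if $\Phi$ coincides with an exponential polynomial for
all large $t$. In both cases the least order is the degree $d$.
More precisely, \eqref{poly} implies
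\be
\Phi(t)=\Phi_0(t)\quad\text{for } t\ge n_*\tau_*\,,\qquad d\le m\,,
\label{precise}
\ee
where $n_*=\max(0,m'-m+1)$.}
\smallskip

Sufficiency in (b) is elementary, and is in the spirit of
Ref.~\cite{Shk17}. The new content is (a), necessity and minimality.
The difficulty is that, for a non-Markovian walk, $R$ is not a shifted copy
of $\lPhi$. The two are linked only by the integral (F2),
\be
c_n[f](s)=\frac1{2\pi i}\int_{\re\zeta=c}
\lPsi(\zeta)\,\lpsi(\zeta)^n\,\widetilde f(s-\zeta)\,d\zeta\,,
\label{parseval}
\ee
where $0<c<\re s$. We recover $\lPhi$ from it by continuing $z$ to large
real values, which no wave number attains. The proof has four steps.

{\it Step 1: continuation in $z$.}
Assume \eqref{convFL}. Expanding in bases, we may suppose in this step that
the $\lk_j$ are linearly independent, and likewise the $\lb_i$.
Fix $\gamma>s_0$ and put $z_\gamma=1/\lpsi(\gamma)$. Consider the following
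functions of $s\in(\gamma,\infty)$:
\be
\lk_j(s)R(z,s)\,,\qquad s\lPhi(s)\,\lb_i(s)\,.
\label{family}
\ee
By \eqref{renewal} and \eqref{convFL} they are linearly dependent for each
$z\in Z$. Evaluate them at as many points of $(\gamma,\infty)$ as there are
functions. The resulting determinant is analytic in $z$ on a disc of radius
larger than $z_\gamma$. It vanishes on $Z$, which accumulates inside the
disc, so it vanishes at $z_\gamma$. By (F3), the family \eqref{family} is
also dependent at $z=z_\gamma$:
\[
R(z_\gamma,s)\sum_jx_j\lk_j(s)=s\lPhi(s)\sum_iy_i\lb_i(s)\,,
\]
with constants that are not all zero. The $x_j$ cannot all vanish, because
the $\lb_i$ are independent. Hence $\sum_jx_j\lk_j\not\equiv0$.
So $R(z_\gamma,\cdot)$, defined at first for $\re s>\gamma$, extends
meromorphically to $\re s>s_0$. This half-plane does not depend on $\gamma$.

{\it Step 2: continuation of $\lPhi$.}
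Let $D(\zeta)=1-z_\gamma\lpsi(\zeta)$. For $\gamma<c<\re s$ we can sum
\eqref{parseval} as a geometric series:
\[
R(z_\gamma,s)=\frac1{2\pi i}\int_{\re\zeta=c}
\frac{\lPsi(\zeta)\,\lPhi(s-\zeta)}{D(\zeta)}\,d\zeta\,.
\]
By (F1), $D\to1$ at infinity, so $D$ has finitely many zeros in
$\re\zeta\ge1/2$. One of them is the simple zero $\gamma$, and the others,
$\gamma_j$, have $\re\gamma_j<\gamma$. Choose $\eta>0$ with
$\re\gamma_j\le\gamma-\eta$ for all $j$.

Move the contour to a zero-free line $\re\zeta=c'\in(1/2,1)$. The horizontal
segments do not contribute, because $|\lPsi(\zeta)|\le2/|\zeta|$ and
$\lPhi(s-\zeta)$ is bounded in the strip. The residue theorem gives
\begin{align}
R(z_\gamma,s)={}&C\,\lPhi(s-\gamma)+J(s)\nonumber\\
&+\sum_{j,k}C_{jk}\,\lPhi^{(k)}(s-\gamma_j)\,.
\label{residues}
\end{align}
The sum is finite, the $C_{jk}$ do not depend on $s$, and
$C=\lPsi(\gamma)/D'(\gamma)>0$. The term $J$ is the integral over the new
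line. Since $1/D$ is bounded there, $J$ is analytic for $\re s>c'$ by (F2).

Put $\omega=s-\gamma$. By Step 1, the function
$M(\omega)=R(z_\gamma,\omega+\gamma)-J(\omega+\gamma)$ is meromorphic for
$\re\omega>s_0-\gamma$. For $\re\omega>0$, Eq.~\eqref{residues} reads
\be
C\,\lPhi(\omega)=M(\omega)
-\sum_{j,k}C_{jk}\,\lPhi^{(k)}(\omega+\gamma-\gamma_j)\,.
\label{bootstrap}
\ee
Every argument in the sum lies at least $\eta$ to the right of $\omega$.
So, if $\lPhi$ is meromorphic for $\re\omega>-\theta$, then
\eqref{bootstrap} continues it to $\re\omega>\max(-\theta-\eta,s_0-\gamma)$.
Starting from $\theta=0$, finitely many iterations reach
$\re\omega>s_0-\gamma$. Since $\gamma$ is arbitrarily large, (a) follows.

{\it Step 3: sufficiency.}
Let $\Phi_0$ be as in \eqref{exppoly}, with $\re r_j\ge0$. From \eqref{MW},
\begin{align}
R[\Phi_0](z,s)
&=\sum_j\pi_j(-\partial_s)\,\frac{\lPsi(s+r_j)}{1-z\lpsi(s+r_j)}\nonumber\\
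&=\frac{B(z,s)}{\prod_j[1-z\lpsi(s+r_j)]^{d_j}}\,,
\label{rational}
\end{align}
where $B$ is a polynomial in $z$ of degree less than $d$.
Suppose that $\Phi=\Phi_0$ for large $t$. The condition $\re r_j\ge0$ then
holds, because $\lPhi_0$ differs from $\lPhi$ by an entire function.
If $\Phi=\Phi_0$ everywhere, clearing the denominator in \eqref{renewal}
gives an equation of order $d$. If $\tau_*>0$, then $P_n(t)=0$ for
$t<n\tau_*$, so $R[\Phi-\Phi_0]$ is a polynomial in $z$. It changes only
the source, and the order is again $d$.

{\it Step 4: necessity and minimality.}
Assume \eqref{poly}. By (a), $\lPhi$ is meromorphic. Denote its poles by
$-r$ and their orders by $d_r$. They form an at most countable set, and
$\re r\ge0$. Choose a real $s>s_0$ such that $\lk_m(s)\ne0$, the numbers
$w_r=\lpsi(s+r)$ are nonzero and distinct, and $\lpsi'(s+r)\ne0$ for all $r$.

Only countably many $s$ are excluded, since each requirement removes the
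zeros of a nonzero analytic function. For distinctness, note that
$\lpsi(s+r)\equiv\lpsi(s+r')$ implies $\e^{(r-r')t}=1$ on a set of positive
measure, and hence $r=r'$.

For such $s$, Eq.~\eqref{poly} and the identity theorem give
\be
R(z,s)=s\lPhi(s)\,
\frac{\sum_{i=0}^{m'}\lb_i(s)(z-1)^i}{\sum_{j=0}^m\lk_j(s)(z-1)^j}\,.
\label{ratio}
\ee
Thus $R(\cdot,s)$ is rational. It has at most $m$ poles, counted with
multiplicity, and it is $O(|z|^{m'-m})$ at infinity.

We now locate these poles by means of \eqref{parseval}. Fix $c\in(0,s)$ and
$\varepsilon>0$. By (F1) there is a radius $\Lambda$ such that
$|\lpsi(\zeta)|\le\varepsilon$ whenever $\re\zeta\ge c$ and
$|\zeta-c|\ge\Lambda$. We choose it so that no point $s+r$ lies on the
circle $|\zeta-c|=\Lambda$. Replace the segment $[c-i\Lambda,c+i\Lambda]$ of
the contour by the right half of this circle. The integral over the new
contour is $O(\varepsilon^n)$, and so
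\be
c_n[\Phi](s)=\sum_{|s+r-c|<\Lambda}\Pi_r(n)\,w_r^n+O(\varepsilon^n)\,.
\label{coeff}
\ee
Here $-\Pi_r(n)w_r^n$ is the residue of the integrand at $\zeta=s+r$.
Near that point write
$\lpsi(\zeta)^n=w_r^n\exp\{n\log[\lpsi(\zeta)/w_r]\}$. This shows that
$\Pi_r$ is a polynomial of degree at most $d_r-1$. Its coefficient of
$n^{d_r-1}$ is a nonzero multiple of
\[
\lPsi(s+r)\,\big[\lpsi'(s+r)/w_r\big]^{d_r-1}\ne0\,.
\]

By \eqref{coeff}, $R(\cdot,s)$ has a pole of order exactly $d_r$ at
$z=1/w_r$ whenever $|w_r|>\varepsilon$. These points are distinct and
$\varepsilon$ is arbitrary. Therefore
\be
d:=\sum_rd_r\le m\,.
\ee

Let $\Phi_0$ be the exponential polynomial of degree $d$ whose transform is
the sum of the principal parts of $\lPhi$, and let $f=\Phi-\Phi_0$.
Then $f$ is bounded by a polynomial and $\widetilde f$ is entire.
The same deformation now meets no pole, so $c_n[f](s)=O(\varepsilon^n)$ for
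every $\varepsilon>0$. Hence $R[f](\cdot,s)$ is entire.

On the other hand, \eqref{rational} and \eqref{ratio} give
\[
R[f](z,s)=O(|z|^{m'-m})+o(1)\,,\qquad z\to\infty\,.
\]
By Liouville's theorem, $c_n[f](s)=0$ for all $n\ge n_*$. This holds for all
but countably many $s>s_0$, so $fP_n=0$ almost everywhere for $n\ge n_*$.
Summing over $n$ yields
\[
f(t)\,\PP(t_{n_*}\le t)=0\quad\text{for almost every } t\,.
\]
The probability is positive for $t>n_*\tau_*$, and $f$ is right-continuous.
This gives \eqref{precise}. An exponential polynomial is determined by its
values at large $t$, so $d$ depends only on $\Phi$. Together with Step 3,
this completes the proof of Result 2.

\smallskip
We draw three consequences.

{\it (i) Heavy tails.}
If $p$ satisfies a convolution equation, then $\varphi$ has a finite
exponential moment. Indeed, $s\lPhi(s)=1-\widetilde\varphi(s)\to0$ as
$s\downarrow0$, so the meromorphic function $\lPhi$ is regular at $0$.
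By (F4), $\int_0^\infty\e^{\varepsilon t}\Phi(t)\,dt<\infty$ for some
$\varepsilon>0$. Power-law, log-normal and stretched-exponential resetting
therefore admit no convolution equation, for any CTRW. Gamma laws of
noninteger shape are excluded too, because their transforms have a branch
point. An integer shape $d$ gives least order $d$.

{\it (ii) Completely monotone laws.}
Here $\Phi(t)=\int\e^{-rt}F(dr)$ and $\lPhi(s)=\int F(dr)/(s+r)$.
By (a) and (F5), a convolution equation can exist only if $F$ is purely
atomic. There is none when $F$ has a density, which is the general case
considered in Ref.~\cite{CP25}. By (b), an equation of finite order exists
exactly when $F$ consists of finitely many atoms, and the least order is
their number.

{\it (iii) The Montroll--Weiss form.}
Assume $\Phi(\tau_*)>0$, since otherwise the walker never jumps.
Then $p$ is the propagator of an uncoupled CTRW with i.i.d., possibly
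infinite, waiting times if and only if the resetting is Poissonian.
The jump law of that CTRW is not prescribed.

For $\Phi=\e^{-rt}$, Eq.~\eqref{renewal} has the form \eqref{MW} with the
defective density $\e^{-rt}\psi(t)$, as is known \cite{LD19}.
For the converse, put
\[
q_n(s)=\frac1{\lPhi(s)}\int_0^\infty\e^{-st}\Phi(t)\,\PP(t_n\le t)\,dt\,.
\]
Then $q_1>0$, and $q_{n+1}\le\lpsi\,q_n$ because $\Phi$ does not increase.
Hence, as $s\to\infty$, we have $q_1\to0$ and
\[
s\lfp-1=(z-1)\sum_{n\ge1}z^{n-1}q_n=(z-1)\,q_1\,[1+o(1)]\,.
\]
Suppose that $1/(s\lfp)=1-(\widehat\mu-1)\lv_1$ for some jump law $\mu$ and
jump rate $v_1$, as in \eqref{MW}. Then
$(\widehat\mu-1)\lv_1/q_1\to z-1$ for every $\kappa$. Taking one $\kappa$
with $z\ne1$ shows that $\lv_1/q_1$ has a finite limit $C_1\ne0$.
Thus $C_1(\widehat\mu-1)=z-1$ for all $\kappa$, and $p$ satisfies
\eqref{poly} with $m=1$ and $m'=0$. Now $n_*=0$, so \eqref{precise} and
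$\Phi(0)=1$ give $\Phi=\e^{-rt}$.

\smallskip
{\it Closed master equations for every resetting law---}When $\Phi$ is an
exponential polynomial, \eqref{renewal} and \eqref{rational} give an
equation of least order explicitly. For example, take Mittag-Leffler waiting
times and $\Phi=\theta_1\e^{-r_1t}+\theta_2\e^{-r_2t}$, with $r_1\ne r_2$
and $\theta_1\theta_2\ne0$. Writing $s_j=s+r_j$, we find
\begin{multline}
(s_1^\beta-L)(s_2^\beta-L)\,\widetilde p\\
=\frac{\theta_1s_1^{\beta-1}(s_2^\beta-L)
+\theta_2s_2^{\beta-1}(s_1^\beta-L)}{s\lPhi(s)}\,\delta(x)\,.
\end{multline}
The left-hand side is a product of two tempered fractional diffusion
operators. By the order law, no choice of kernels in \eqref{poly} removes
the term $L^2p$.

For a general resetting law, Result 2 shows that a closed equation with
finitely many scalar kernels cannot be of convolution type. One kernel
depending on two times is enough. Define
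\be
G(a,b)=v(a-b)\,\frac{\Phi(a)}{\Phi(b)}
\ee
if $0\le b<a$ and $\Phi(b)>0$, and $G(a,b)=0$ otherwise. Set
\begin{align}
K(t,\tau)=\int_{[0,t]}U(dy)\Big[&G(t-y,\tau)\nonumber\\
&-\int\varphi(du)\,G(t-y,\tau+u)\Big]\,.
\label{K}
\end{align}
This kernel does not depend on the jump law. Since
$0\le G(a,b)\le v(a-b)$, it satisfies
$\int_0^t|K(t,\tau)|\,d\tau\le2U([0,t])\int_0^tv(\tau)\,d\tau<\infty$.

\smallskip
\noindent{\bf Result 3.}
{\it For all $\lambda$, $\psi$ and $\varphi$,
\be
p(x;t)=\delta(x)+\int_0^tK(t,\tau)\,Lp(x;\tau)\,d\tau\,.
\label{master}
\ee
Moreover, $p$ is the only solution whose Fourier transform is measurable and
locally bounded in $t$ for each $\kappa$.}
\smallskip

The proof combines the renewal formula with division by the survival
probability, a device that also appears in Ref.~\cite{LD19}.
Write $(\mathcal Gh)(a)=\int_0^aG(a,b)h(b)\,db$. Multiplying \eqref{free} by
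$\Phi$ gives
\[
\Phi\rho=\Phi\,\delta+\mathcal GL(\Phi\rho)\,.
\]
Where $\Phi$ vanishes, both sides are zero. By \eqref{renewal},
$\Phi\rho=p-\varphi*p$. Convolving with $U$ and using $U*\Phi=1$, we obtain
\be
p=\delta+U*\big[\mathcal GL(p-\varphi*p)\big]\,.
\label{operator}
\ee
By Fubini's theorem this is \eqref{master}.

For uniqueness, fix $\kappa$ and let $\Delta$ be the difference of the
Fourier transforms of two solutions. By \eqref{operator},
$h=\Delta-\varphi*\Delta$ satisfies $h=(z-1)\mathcal Gh$. Hence, for every
$T$,
\[
\sup_{t\le T}\e^{-st}|h(t)|
\le|z-1|\,\lv(s)\,\sup_{t\le T}\e^{-st}|h(t)|\,.
\]
Since $\lv(s)\to0$ as $s\to\infty$, we get $h=0$ and $\Delta=U*h=0$.
This proves Result 3.

Equation \eqref{master} contains neither $\rho$ nor a resetting source.
It needs no complete monotonicity and no relation between $\psi$ and
$\varphi$, so the zero-law of Ref.~\cite{CP25} is not required.
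For space-time fractional diffusion with $\Phi>0$, the identity
$\Phi\rho=p-\varphi*p$ gives the differential form
\be
\cD^\beta\Big[\frac{p-\varphi*p}{\Phi}\Big]
=\cD_x^\alpha\Big[\frac{p-\varphi*p}{\Phi}\Big]\,,
\ee
with $p(x;0)=\delta(x)$.

For Poissonian resetting, $G$ depends only on $a-b$. The convolutions in
\eqref{operator} then commute, and
$K(t,\tau)=\e^{-r(t-\tau)}v(t-\tau)$. With $v=1$ we recover
$\partial_tp=Lp-rp+r\delta(x)$ \cite{EM11}. By \eqref{precise} with $m=1$
and $m'=0$, this is the only resetting law for which the kernel of a moving
walker depends on $t-\tau$ alone.

One question remains open. The order law classifies the equations
\eqref{poly} completely, whereas for the wider class \eqref{conv} we have
proved only a necessary condition. That class does contain further cases.
For Markovian motion ($v=1$) reset at integer times,
$(s-L)\widetilde p=[\delta(x)-\e^{-s}\rho(x;1)]/(1-\e^{-s})$, where the
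source profile is itself a free propagator.

\section*{End matter}

We use the transforms $\widetilde f(s)=\int_0^\infty\e^{-st}f(t)\,dt$ and
$\widehat g(\kappa)=\int\e^{i\kappa x}g(x)\,dx$, extended to measures in the
usual way. Propagators are probability measures in $x$. The symbol $*$
denotes convolution in time over $[0,t]$, and $\varphi^{*0}$ is the unit mass
at $0$. For $0<\beta\le1$, the Caputo derivative $\cD^\beta f$ has transform
$s^\beta\widetilde f-s^{\beta-1}f(0)$. The Riesz derivative $\cD_x^\alpha$
has symbol $-|\kappa|^\alpha$.

(F1) {\it Transform of a density.}
By the Riemann--Lebesgue lemma, $\lpsi(\zeta)\to0$ as $|\zeta|\to\infty$,
uniformly in $\re\zeta\ge0$. For $\gamma>0$ one has $\lpsi'(\gamma)<0$.
Also $|\lpsi(\zeta)|<\lpsi(\gamma)$ when $\re\zeta\ge\gamma$ and
$\zeta\ne\gamma$. On the line $\re\zeta=\gamma$, equality would require
$\e^{-it\operatorname{Im}\zeta}$ to be constant on a set of positive measure.
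Finally, $\lPsi(\zeta)=[1-\lpsi(\zeta)]/\zeta$ has no zero in $\re\zeta>0$.

(F2) {\it Transform of a product.}
Let $f$ be bounded by a polynomial and $0<c<\re s$. Then $\e^{-ct}P_n(t)$
and $\e^{-(s-c)t}f(t)$ are square integrable, and Parseval's identity gives
\eqref{parseval}. Both $\lPsi(\zeta)$ and $\widetilde f(s-\zeta)$ are square
integrable on the line $\re\zeta=c$, the latter with a norm that is locally
bounded in $s$. By the Cauchy--Schwarz inequality, the integral of their
product against any bounded function of $\zeta$ converges absolutely and
locally uniformly in $\re s>c$. It is therefore analytic there.

(F3) {\it Linear dependence.}
Functions $f_1,\dots,f_N$ on a set are linearly dependent if and only if
$\det[f_i(s_j)]=0$ for all points $s_1,\dots,s_N$ of the set. Both statements
say that the vectors $(f_1(s),\dots,f_N(s))$ do not span $\CC^N$.

(F4) {\it Landau's theorem} \cite{Widder}.
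If the Laplace transform of a nonnegative function has a finite abscissa of
convergence, then that real point is a singularity of the transform.

(F5) {\it Stieltjes inversion} \cite{Widder}.
Let $F$ be a probability measure on $(0,\infty)$ and
$S(s)=\int F(dr)/(s+r)$. If $0<a<b$ are not atoms of $F$, then
\[
F((a,b))=\lim_{\varepsilon\downarrow0}\frac1\pi
\int_a^b\operatorname{Im}S(-r-i\varepsilon)\,dr\,.
\]
If $S$ is meromorphic on $\CC$, it is real on the real axis away from its
poles. Then $F$ is carried by the points $r$ for which $-r$ is a pole.

(F6) {\it Brown's theorem} \cite{Brown80}.
If a law on $(0,\infty)$ has a log-convex survival probability, then its
renewal function is concave, and so has a nonincreasing density.
The converse is false \cite{Yu11} and is not used here.

(F7) {\it Campbell's formula} \cite{Kingman}.
For Poisson points $x_i$ with intensity measure $\nu$ and a measurable
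function $h$ with values in $[0,\infty]$,
\[
\EE\,\e^{-\sum_ih(x_i)}=\exp\Big[-\int(1-\e^{-h})\,d\nu\Big]\,.
\]

\end{document}
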